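\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{\mathbb A}\def\C{\mathbb C}\def\E{\mathbb E}\def\F{\mathbb F}
\def\K{\mathbb K}\def\LL{\mathbb L}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}\def\As{\mathrm{As}}\def\Ad{\mathrm{Ad}}
\def\Aut{\mathrm{Aut}}\def\Nrd{\mathrm{Nrd}}\def\diag{\mathrm{diag}}
\def\cL{\mathcal L}
\newcommand{\s}[1]{{}^\sigma\!#1}

\title[Central twisted triple product $L$-values]{A short proof of the algebraicity of central twisted triple product $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.-Y. Chen expressed the central value of the twisted triple product $L$-function of a totally unbalanced Hilbert cusp form, Galois equivariantly, through Harris' coherent periods. We give a shorter proof. The underlying comparison of Petersson norms is obtained by evaluating forms on two quaternion algebras at the same CM points, so that all CM periods cancel. The local theory reduces to a linear recurrence and an elementary integral. We also correct the discriminant factor in the theorem and remove a hypothesis from its last assertion.
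\end{abstract}

\maketitle

\section{Introduction}

Consider a Hilbert cusp eigenform of weights $\kappa_1\ge\kappa_2\ge\kappa_3$ over a totally real cubic field. Deligne's conjecture on the critical values of its Asai $L$-function takes one of two forms \cite{Bl,Y}. For $\kappa_1<\kappa_2+\kappa_3$ the period is the Petersson norm; this case is studied in \cite{GH,CC}. For $\kappa_1\ge\kappa_2+\kappa_3$ the period belongs to the place of largest weight, and it can be defined by coherent cohomology. Results on the central value in the second case are due to Harris \cite{H4} and Harris--Kudla \cite{HK1} for split cubic algebras, and to Chen \cite{C} for all totally real cubic algebras. We simplify Chen's proof, which is the only one we know in this generality.

\subsection{Main result}\label{SS:main}

Let $\F$ be a totally real field of degree $d$ and $\E$ a totally real \'etale cubic $\F$-algebra, with absolute discriminants $D_\F$ and $D_\E$. Let $\Pi$ be a motivic cuspidal representation of $\GL_2(\A_\E)$, with weights $\kappa_w\ge1$, whose central character is trivial on $\A_\F^\times$. Suppose that $\Pi$ is \emph{totally unbalanced}: above each real place of $\F$, one of the three weights is at least the sum of the other two. Let $I$ be the set of the $d$ real places of $\E$ carrying these largest weights.

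We omit archimedean factors from all $L$-functions. Those of $L(s,\Pi,\As)$ are finite and non-zero at $s=\frac12$.

For each place $v$ of $\F$, exactly one quaternion algebra $D_v$ has the property that the Jacquet--Langlands transfer of $\Pi_v$ to $(D_v\otimes\E_v)^\times$ exists and carries a non-zero $D_v^\times$-invariant linear form. It is split exactly when $\varepsilon(\frac12,\Pi_v,\As)\eta_v(-1)=1$, where $\eta$ is the discriminant character of $\E/\F$ (see \cite{P,Lo,PS}, and \cite{HL} for the $\varepsilon$-factors). So the $D_v$ come from a global algebra $D$ if and only if the root number $\varepsilon(\Pi,\As)$ is $1$. In that case $D$ is totally indefinite, because $\Pi$ is totally unbalanced. We write $\Pi^D$ for the transfer of $\Pi$, and $\Omega^I$ for Harris' period (\S\,\ref{SS:periods}).

\begin{thm}[{cf.\ \cite[Theorem 1.4]{C}}]\label{T:main}
Let $\sigma\in\Aut(\C)$.
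\begin{enumerate}
\item If $\varepsilon(\Pi,\As)=-1$, then $L(\frac12,\s\Pi,\As)=0$.
\item If $\varepsilon(\Pi,\As)=1$, then the number
\[
\Lambda(\Pi)=\frac{L(\frac12,\Pi,\As)}{(D_\E/D_\F)^{1/2}\,(2\pi i)^{2d}\,\Omega^I(\Pi^D)\,\Omega^I((\Pi^D)^\vee)}
\]
satisfies $\sigma(\Lambda(\Pi))=\Lambda(\s\Pi)$. Hence it lies in the rationality field $\Q(\Pi)$. For every $D$, the same holds with $\Omega^I(\Pi^D)$ in place of $\Omega^I((\Pi^D)^\vee)$.
\end{enumerate}
\end{thm}

The last assertion is proved in \cite{C} only for split $D$.

\begin{rmk}
The statement in \cite{C} has $D_\E^{1/2}$ where we have $(D_\E/D_\F)^{1/2}$. The two versions agree when $\sigma$ fixes $D_\F^{1/2}$, in particular when $\F=\Q$. In general the printed factor is a slip. The relations displayed in \cite[\S\,5.3]{C} put the constant $C_D\zeta_\E(2)/\zeta_\F(2)$ of that paper in $(D_\E/D_\F)^{1/2}\pi^d\Q^\times$, so the argument given there also leads to our factor.

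The correction is necessary. Take $\F$ real quadratic and $\E=\F^3$. Take motivic $\Pi_2,\Pi_3$ with trivial central characters, and let $\Pi_1$ occur in a product of holomorphic vectors of $\Pi_2$ and $\Pi_3$. The central value is then non-zero by Theorem \ref{T:Jacquet}, so the two versions cannot both hold.
\end{rmk}

\subsection{An outline of the proof}

We keep the framework of \cite{H4,C}. A Rankin--Cohen operator makes the trilinear period cohomological, and Ichino's formula relates that period to the $L$-value. The rest of the argument changes as follows.

\begin{itemize}
\item \emph{Petersson norms.} One must compare the Petersson pairing on a quaternion algebra with $L(1,\Pi,\Ad)$. For this, \cite[Corollary 2.10]{C} invokes an extension to totally real fields of \cite[Theorem 12.3]{HK1}, which rests on the arithmetic of theta lifts; the extension is not written out. We prove the comparison by dividing two instances of Waldspurger's formula that share a torus and a character.
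\item \emph{Vanishing.} We start from a non-zero central value and use the qualitative precursor of Ichino's formula (Theorem \ref{T:Jacquet}). Then (1) follows from the computation that proves (2). This removes the functional equation, the Galois invariance of root numbers, and the local non-vanishing theorem \cite[Lemma 5.5]{C}.
\item \emph{Real places.} We do not expand the Rankin--Cohen vector in the local integral. The calculation that \cite{C} imports from \cite[\S\,4]{CC} then becomes $\int_0^1(1-t)^{k-2}dt$.
\item \emph{Finite places.} A linear recurrence replaces the asymptotic expansion of matrix coefficients. It handles toric and trilinear integrals together.
\item \emph{The contragredient.} Passing to it is multiplication by an invertible section, which does not change the period.
\end{itemize}

Several ingredients have precedents. Testing rationality at CM points goes back to Shimura \cite{S2} and Harris--Kudla \cite{HK1}, and Prasanna \cite{Pr} combines it with Waldspurger's formula. Our addition is the auxiliary form on $\GL_2$, which makes it unnecessary to identify any CM period. Its construction resembles \cite[Theorem 4.1]{PS}. Using periods to transport non-vanishing to Galois conjugates is an idea of \cite{HK1}. The recurrence is standard in the theory of admissible representations; for the algebraicity of such local integrals see also \cite{H5}. Our archimedean integral is a case of Schur orthogonality, which \cite{C} uses only for non-vanishing.

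Section \ref{S:2} recalls the periods and \S\,\ref{S:3} treats the finite places. Section \ref{S:4} proves the comparison of Petersson norms; a reader who grants it, as in \cite{C}, needs only its statement. The theorem is proved in \S\,\ref{S:5}. We take definitions from \cite{C}, but none of its results.

\subsection{Notation}

In \S\S\,\ref{S:2}--\ref{S:4}, $\LL$ is a totally real \'etale $\Q$-algebra of degree $n$ with set of real places $\Sigma$, and $B$ is a totally indefinite quaternion algebra over $\LL$. We regard $G=B^\times$ as a group over $\Q$ and fix an isomorphism $B\otimes\R=M_2(\R)^\Sigma$. Put $K_\infty=(\R^\times\mathrm{SO}(2))^\Sigma$.

A \emph{weight} is a pair $\lambda=(\kappa,r)\in\Z^\Sigma\times\Z^\Sigma$ with $\kappa\equiv r \pmod 2$ and $r$ constant on each field factor of $\LL$. We identify it with the character of $K_\infty$ whose $w$-component sends $a\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ to $a^{r_w}e^{i\kappa_w\theta}$. Put $|\kappa|=\sum_w\kappa_w$ and $(\s\lambda)_{\sigma w}=\lambda_w$.

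A cuspidal representation $\Pi$ of $G(\A)$ is \emph{motivic} of weight $\lambda$ if each $\Pi_w$ is the discrete series, or limit of discrete series, of lowest weight $\kappa_w\ge1$ and central character $a\mapsto a^{r_w}$. Its vectors of weight $\lambda$ form an irreducible $G(\A_f)$-module $\Pi_{\rm hol}$. Its central character is $\omega$. For $\phi\in\Pi$ and $\phi'\in\Pi^\vee$, let $(\phi,\phi')$ be the integral of $\phi\phi'$ over $\A_\LL^\times G(\Q)\backslash G(\A)$ for the Tamagawa measure.

Groups and Lie algebras act on functions by right translation. Put
\[
X_\pm=\begin{pmatrix}i&\mp1\\ \mp1&-i\end{pmatrix},\qquad
\tau=\begin{pmatrix}-1&0\\0&1\end{pmatrix}=\frac i2(X_++X_-).
\]
Let $X_{\pm,w}$ be the copy of $X_\pm$ at $w$. Let $\tau_J\in G(\R)$ be $\tau$ at the places of $J\subset\Sigma$ and $1$ elsewhere, and abbreviate $\tau_\Sigma$ to $\tau$. We have $\tau X_+=X_-\tau$. A vector $u$ of weight $k$ killed by $X_-$ satisfies
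\begin{equation}\label{E:sl2}
X_-X_+^au=4a(k+a-1)X_+^{a-1}u .
\end{equation}
So if $\phi\in\Pi$ and $\phi'\in\Pi^\vee$ have weight $k=\kappa_w$ at $w$, integration by parts gives
\begin{equation}\label{E:parts}
(X_{+,w}^a\phi,\tau X_{+,w}^b\phi')=\delta_{ab}\,(-4)^a\,a!\,\frac{(k+a-1)!}{(k-1)!}\,(\phi,\tau\phi').
\end{equation}

If a number $x$ is built from representations, forms and characters, $x^\sigma$ denotes the number built from their $\sigma$-conjugates. We call $x$ \emph{equivariant} if $\sigma(x)=x^\sigma$. A Haar measure is \emph{rational} if compact open subgroups have rational volume. The letter $S$ denotes a finite set of finite places, and a superscript $S$ removes their Euler factors. We shall use the theorem of Siegel and Klingen \cite{Si}:
\begin{equation}\label{E:Siegel}
\zeta_\LL(2)\in D_\LL^{1/2}\pi^{2n}\Q^\times .
\end{equation}

\section{Periods of quaternionic modular forms}\label{S:2}

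\subsection{Conjugation of automorphic line bundles}

The Shimura variety of $G$ has a canonical model over $\Q$. Let $\cL_\lambda$ be the line bundle on it whose local sections are the functions of weight $\lambda$ killed by all $X_{-,w}$. It comes from a homogeneous bundle on the compact dual, whose local sections are functions of the same kind on open subsets of $G(\C)$.

\begin{thm}[{Harris \cite[\S\,4]{H1}, \cite[\S\,7]{H2}; Milne \cite[Chapter III]{M}}]\label{T:HM}
For a Shimura datum, the passage from homogeneous bundles on the compact dual to automorphic bundles on the canonical model commutes with conjugation by any $\sigma\in\Aut(\C)$ fixing the reflex field. This is compatible with the action of $G(\A_f)$, with tensor products, with pull-back along morphisms of Shimura data, and with homogeneous differential operators.
\end{thm}

We make conjugation on the compact dual explicit. Let $\sigma$ act on $B\otimes_\Q\C$ through $\C$. By Skolem--Noether there is $n_\sigma\in G(\C)$ with $\sigma(X_{\pm,w})=n_\sigma X_{\pm,\sigma w}n_\sigma^{-1}$ for all $w$. For a rational function $f$ on $G(\C)$, define $\s f$ by
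\begin{equation}\label{E:conj}
\s f(\sigma(g)n_\sigma)=\sigma(f(g)).\qquad\text{Then}\quad \s{(X_{\pm,w}f)}=X_{\pm,\sigma w}\,\s f .
\end{equation}
This carries weight $\lambda$ to weight $\s\lambda$, and it is the normalization of \cite[\S\,2.1]{C}. The element $n_\sigma$ is unique up to the centre. Changing it multiplies \eqref{E:conj} by a scalar which depends only on $r$ and is inverted when $r$ changes sign. This affects neither the periods nor the pairings below.

Theorem \ref{T:HM} now gives $\sigma$-linear $G(\A_f)$-isomorphisms $\Pi_{\rm hol}\to\s\Pi_{\rm hol}$, written $\varphi\mapsto\s\varphi$. It also covers any operator between bundles which differentiates along $U(\mathfrak g_\C)$ and then restricts to a Shimura subvariety. Indeed, such an operator is the composite of a jet map, a pull-back and a homogeneous linear map. Its behaviour under conjugation can therefore be read off from \eqref{E:conj}.

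\subsection{Harris' periods}\label{SS:periods}

Let $H^q(\cL_\lambda)$ be the limit over levels of the cohomology of the subcanonical extension of $\cL_\lambda$ to a toroidal compactification. It is computed by Dolbeault forms which decrease rapidly with all their derivatives, and conjugation induces $\sigma$-linear maps $T_\sigma:H^q(\cL_\lambda)\to H^q(\cL_{\s\lambda})$ \cite{H3}.

Let $\Pi$ be motivic of weight $\lambda$, and let $I\subset\Sigma$ consist of places with $\kappa_w\ge2$. Define $\lambda(I)$ by replacing $\kappa_w$ with $2-\kappa_w$ for $w\in I$. For $\varphi\in\Pi_{\rm hol}$, let $\xi_I(\varphi)\in H^{\#I}(\cL_{\lambda(I)})$ be the class of
\[
\tau_I\varphi\cdot\textstyle\bigwedge_{w\in I}X_{-,w}^* .
\]
Here $*$ denotes the dual basis, and an ordering of each subset of $\Sigma$ is fixed. The image of $\xi_I$ is the unique copy of $\Pi_{\rm hol}$ in the cuspidal cohomology. Harris' periods compare the two rational structures on this module. By definition (\cite{H4}, \cite[\S\,2.3]{C}), they are non-zero numbers such that
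\begin{equation}\label{E:period}
T_\sigma\,\xi_I(\varphi)=a_\sigma(\Pi)\,\xi_{\sigma I}(\s\varphi),\qquad
a_\sigma(\Pi)=\frac{\sigma(\Omega^I(\Pi))}{\Omega^{\sigma I}(\s\Pi)} .
\end{equation}

\begin{lemma}\label{L:dual}
The ratio $\Omega^I(\Pi^\vee)/\Omega^I(\Pi)$ is equivariant.
\end{lemma}

\begin{proof}
The function $s=\omega^{-1}\circ\Nrd$ trivializes $\cL_{(0,-2r)}$ and its canonical extension, and $\Pi^\vee_{\rm hol}=s\,\Pi_{\rm hol}$. The section $\s s$ transforms under $G(\A_f)$ by $\s\omega^{-1}\circ\Nrd$. Since $G(\Q)G(\A_f)$ is dense in $G(\A)$, it is a constant multiple of that function. With $\epsilon=\prod_{w\in I}(-1)^{\kappa_w}$, we therefore have $\tau_Is=\epsilon s$ and $\tau_{\sigma I}\,\s s=\epsilon\,\s s$. Hence
\[
T_\sigma\xi_I(s\varphi)=\epsilon\,\s s\cdot T_\sigma\xi_I(\varphi)
=a_\sigma(\Pi)\,\epsilon\,\s s\cdot\xi_{\sigma I}(\s\varphi)
=a_\sigma(\Pi)\,\xi_{\sigma I}(\s{(s\varphi)}).
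\]
Thus $a_\sigma(\Pi^\vee)=a_\sigma(\Pi)$.
\end{proof}

\section{Local period integrals}\label{S:3}

\begin{lemma}\label{L:factors}
At a finite place $v$, the number $L(1,\Pi_v,\Ad)$ is equivariant. In the setting of Theorem \ref{T:main}, so is $L(\frac12,\Pi_v,\As)$.
\end{lemma}

\begin{proof}
Both numbers are finite; for the second see the proof of \cite[Lemma 2.1]{PS}. The formation of the Weil--Deligne parameter $\rho$ of $\Pi_v\otimes|\cdot|^{1/2}$ commutes with $\Aut(\C)$ \cite[\S\,35]{BH}. The first number is the $L$-factor of $\Ad\,\rho$ at $s=1$. The second is the $L$-factor of the tensor induction of $\rho$ at $s=-1$. These operations, and evaluation at an integer, commute with $\sigma$.
\end{proof}

For $\varphi\in\Pi_{\rm hol}$ and $\varphi'\in\Pi^\vee_{\rm hol}$, put
\[
\langle\varphi,\varphi'\rangle=\frac{\pi^{2n}\,i^{|\kappa|}}{L(1,\Pi,\Ad)}\,(\varphi,\tau\varphi').
\]
This is a non-zero $G(\A_f)$-invariant pairing. By Schur's lemma there is $c_\sigma(\Pi)\in\C^\times$ such that
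\[
\sigma\langle\varphi,\varphi'\rangle=c_\sigma(\Pi)\,\langle\s\varphi,\s\varphi'\rangle\quad\text{for all }\varphi,\varphi'.
\]
We shall integrate the pairing over two kinds of subgroup $G'\subset G$, against a character $\chi$.
\begin{itemize}
\item \emph{Toric case.} Here $\LL$ is a field, $G'=\K^\times$ for a quadratic field extension $\K\subset B$ of $\LL$, and $\chi$ is an algebraic Hecke character of $\K$ extending $\omega^{-1}$. The set $S$ consists of places of $\LL$.
\item \emph{Trilinear case.} Here $\LL=\E$, $B=D\otimes_\F\E$, $G'=D^\times$, $\chi=1$, and $\omega$ is trivial on $\A_\F^\times$. The set $S$ consists of places of $\F$.
\end{itemize}
Let $H_v$ be the quotient of $G'_v$ by the scalars $\LL_v^\times$ or $\F_v^\times$ respectively. Give $H_S=\prod_{v\in S}H_v$ a rational measure, and put
\[
A(\varphi,\varphi')=\prod_{v\in S}L(1,\Pi_v,\Ad)\cdot\int_{H_S}\langle h\varphi,\varphi'\rangle\chi(h)\,dh .
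\]
The integral converges absolutely for every cuspidal $\Pi$ (\cite{W}, \cite[Lemma 2.1]{I}), hence also for the conjugate data.

\begin{lemma}\label{L:local}
We have $\sigma(A)=c_\sigma(\Pi)A^\sigma$.
\end{lemma}

\begin{proof}
By linearity and Lemma \ref{L:factors}, it suffices to show that $\sigma$ can be moved inside the integral of a local matrix coefficient against $\chi_v$ over $H_v$. If $H_v$ is compact, this integral is a finite sum.

Otherwise $H_v$ is $\mathrm{PGL}_2$ or its diagonal torus. Let $C$ be its standard maximal compact subgroup, $q$ the order of the residue field, and $a=\diag(\varpi,1)$ with $\varpi$ a uniformizer. Then $H_v$ is the disjoint union of the sets $Ca^jC$, with $j\ge0$ or $j\in\Z$ respectively. For $j\neq0$, their volumes are $(q+1)q^{j-1}\mathrm{vol}(C)$ or $\mathrm{vol}(C)$ respectively. Averaging the vectors over $C$ is a finite operation. So we need only show that $\sigma(\sum b_j)=\sum\sigma(b_j)$ when both series converge and
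\[
b_j=z^j\langle a^{\pm j}u,u'\rangle\qquad(j\ge1),
\]
for fixed $z\in\C$ and fixed local vectors $u,u'$.

Let $e$ be the projector onto the vectors fixed by a small principal congruence subgroup of $G_v$ that fixes $u$ and $u'$. The Iwahori factorization gives $ea^{\pm j}e=(ea^{\pm1}e)^j$, and $e$ has finite rank. Hence $(b_j)$ satisfies a linear recurrence, and $f(t)=\sum b_jt^j$ is a rational function. By Abel's theorem, $f$ is regular at $1$ with value $\sum b_j$. Applying $\sigma$ to the coefficients of $f$ gives a rational function whose value at $1$ is $\sigma(f(1))$. By Abel's theorem again, that value is $\sum\sigma(b_j)$.
\end{proof}

\section{Algebraicity of Petersson norms}\label{S:4}

\begin{prop}\label{P:norm}
We have $c_\sigma(\Pi)=1$ for every motivic $\Pi$ and every $\sigma\in\Aut(\C)$.
\end{prop}

The number $c_\sigma(\Pi)$ is a product over the field factors of $\LL$, so we assume that $\LL$ is a field.

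\subsection{The split case}\label{SS:split}

Let $B=M_2(\LL)$. For $y\in\R_{>0}^\Sigma$ and $g\in G(\A_f)$, write the standard Whittaker function of $\varphi\in\Pi_{\rm hol}$ at $\diag(y,1)g$ as
\[
W_\varphi(g)\prod_w(2\pi iy_w)^{(\kappa_w+r)/2}e^{-2\pi y_w}.
\]
The $q$-expansion principle (\cite[Theorem 6.4]{H2}, \cite[(A.4.6)]{GH}) says that, for a suitable choice of $n_\sigma$,
\[
W_{\s\varphi}(g)=\sigma\bigl(W_\varphi(\diag(u^{-1},1)g)\bigr),
\]
where $u\in\widehat\Z^\times$ gives the action of $\sigma$ on roots of unity.

Let $S$ contain the places where $\Pi$ or $\LL/\Q$ is ramified. Choose $\varphi$ with $W_\varphi=\prod W_v$, where $W_v$ is spherical with $W_v(1)=1$ for $v\notin S$, and $y\mapsto W_v(\diag(y,1))$ is the characteristic function of the units for $v\in S$. The Kirillov model allows this choice. Choose $\varphi'$ in the same way. Then $\s\varphi$ and $\s\varphi'$ have the same description. The Rankin--Selberg formula for the Petersson pairing \cite[Proposition 6]{W} reads
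\[
(\varphi,\tau\varphi')=b\,\frac{L^S(1,\Pi,\Ad)}{D_\LL^{1/2}\zeta_\LL(2)}\prod_w\int_0^\infty(2\pi iy)^{\kappa_w}e^{-4\pi y}\,\frac{dy}y ,
\]
with $b\in\Q^\times$ depending only on $\LL$ and $S$. The integral at $w$ is $(i/2)^{\kappa_w}(\kappa_w-1)!$. By \eqref{E:Siegel} and Lemma \ref{L:factors}, $\langle\varphi,\varphi'\rangle$ is non-zero and equivariant. So $c_\sigma(\Pi)=1$.

\subsection{Toric periods}

Let $B$ be arbitrary, let $\K\subset B$ be a totally imaginary quadratic extension of $\LL$, and put $T=\K^\times$. Write
\[
P_\chi(\phi)=\int_{\A_\LL^\times\K^\times\backslash\A_\K^\times}\phi(t)\chi(t)\,dt .
\]
We use two classical theorems.

\begin{thm}[{Waldspurger \cite[Proposition 7]{W}, \cite[Theorem 1.4]{YZZ}}]\label{T:W}
Let $\chi$ extend $\omega^{-1}$. Let $\phi\in\Pi$ transform under $T(\R)$ by $\chi^{-1}$, and let $\phi'\in\Pi^\vee$. If all data are unramified outside $S$, then
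\[
P_\chi(\phi)P_{\chi^{-1}}(\phi')=C_{\K,S}\,\frac{L^S(\frac12,\Pi_\K\otimes\chi)}{L^S(1,\Pi,\Ad)}\int_{H_S}(t\phi,\phi')\chi(t)\,dt .
\]
The constant $C_{\K,S}\neq0$ depends only on $\K/\LL$, $S$ and the measures on the torus. It does not depend on $B$ or $\Pi$.
\end{thm}

\begin{thm}[{Shimura \cite[Theorem 4.2]{S1}}]\label{T:S}
Let $\Theta$ and $\Pi$ be motivic cuspidal representations of $\GL_2(\A_\LL)$ of weights $(\ell,1-r)$ and $(\kappa,r)$, with $\ell_w>\kappa_w$ for all $w$. Then $L^S(0,\Theta\times\Pi)/p(\Theta,\omega)$ is equivariant, for a non-zero number $p(\Theta,\omega)$ that depends on $\Pi$ only through its central character $\omega$.
\end{thm}

The number $p(\Theta,\omega)$ is the Petersson norm of the newform of $\Theta$ times a Gauss sum and powers of $\pi$ and $i$. We shall not need its value.

Let $x\in(\C\smallsetminus\R)^\Sigma$ be a fixed point of $T(\R)$. We may conjugate the isomorphism $B\otimes\R=M_2(\R)^\Sigma$ by any $h\in G(\R)$. This translates all forms by $h$ and replaces $n_\sigma$ by $\sigma(h)n_\sigma h^{-1}$, so it leaves $c_\sigma$ unchanged. We may thus assume that $x=(i,\dots,i)$ and $T(\R)=K_\infty$. Embed $\K$ in $M_2(\LL)$ as well, and adjust the isomorphism for that algebra so that the two identifications $T(\R)=K_\infty$ coincide.

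Put $X=\prod_wX_{+,w}$. The forms in $X\Pi_{\rm hol}$ have weight $\mu=(\kappa+2,r)$.

\begin{lemma}\label{L:aux}
There exist a Hecke character $\chi$ of $\K$ extending $\omega^{-1}$ with $\chi_\infty=\mu^{-1}$, a motivic cuspidal representation $\Pi_0$ of $\GL_2(\A_\LL)$ of weight $\mu$ and central character $\omega$, and holomorphic vectors $\varphi,\varphi',\varphi_0,\varphi_0'$ in $\Pi,\Pi^\vee,\Pi_0,\Pi_0^\vee$, such that
\[
Q=P_\chi(X\varphi)\,P_{\chi^{-1}}(\tau X\varphi')\ne0,\qquad
Q_0=P_\chi(\varphi_0)\,P_{\chi^{-1}}(\tau\varphi'_0)\neq0 .
\]
\end{lemma}

\begin{proof}
As $G(\Q)G(\A_f)$ is dense in $G(\A)$, some $\varphi\in\Pi_{\rm hol}$ has $X\varphi(1)\neq0$. Fourier expansion on $T$ gives $\chi$ with $P_\chi(X\varphi)\ne0$.

We find $\varphi_0$ by a Poincar\'e series on $\GL_2$. For this step, twist by a power of $|\det|$ to make $\chi$ unitary. Let $m$ be the lowest weight matrix coefficient of the discrete series of weight $\kappa+2$, with $m(1)=1$. It is integrable modulo the centre, since $\kappa_w+2\ge3$. For a small compact open subgroup $U$, put
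\[
f_U(g_\infty tu)=m(g_\infty)\chi(t)^{-1}\qquad(t\in T(\A_f),\ u\in U),
\]
and let $f_U$ vanish elsewhere. Then $f_U(tg)=\chi(t)^{-1}f_U(g)$ for $t\in T(\A)$, and $|f_U|$ is integrable on $\A_\LL^\times\K^\times\backslash\GL_2(\A_\LL)$. So the series
\[
\varphi_U(g)=\sum_{\gamma\in\K^\times\backslash\GL_2(\LL)}f_U(\gamma g)
\]
converges absolutely and locally uniformly to an integrable holomorphic form, which is thus a cusp form. Let $U$ shrink to $1$. On $T(\A)$, the term $\gamma=1$ equals $\chi^{-1}$, while every other term decreases in absolute value to $0$. By dominated convergence, $P_\chi(\varphi_U)\neq0$ for small $U$. Some irreducible component of $\varphi_U$ gives $\Pi_0$ and $\varphi_0$.

Finally, $\overline{X\varphi}\,|\Nrd|^{-r}$ is a vector of weight $\mu^{-1}$ in $\Pi^\vee$, so it has the form $\tau X\varphi'$. With this $\varphi'$ we get $Q=|P_\chi(X\varphi)|^2$. Choose $\varphi_0'$ in the same way.
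\end{proof}

\begin{lemma}\label{L:CM}
If $\sigma$ fixes the reflex field of $(T,x)$, then $\sigma(Q)=p\,Q^\sigma$ and $\sigma(Q_0)=p\,Q_0^\sigma$ with the same $p\in\C^\times$.
\end{lemma}

\begin{proof}
The restrictions of $X\varphi$ and $\varphi_0$ to $T(\A)$ are sections of one line bundle, of weight $\mu$, on the Shimura variety of $(T,x)$. The restrictions of $\tau X\varphi'$ and $\tau\varphi_0'$ are sections of one line bundle, of weight $\mu^{-1}$, on that of $(T,\tau x)$. We conjugate these two bundles by the rule $\s f(\sigma(t))=\sigma(f(t))$ on $T(\C)$, which does not involve the quaternion algebra.

Since $\sigma$ fixes the Hodge cocharacter of $x$, it maps $\C X_{\pm,w}$ to $\C X_{\pm,\sigma w}$. Hence $n_\sigma\in T(\C)$. From $\tau=\frac i2(X_++X_-)$ we get $\sigma(\tau)n_\sigma=\epsilon\,n_\sigma\tau$, where $\epsilon=\sigma(i)/i$. Let $f$ and $f'$ be rational functions on $G(\C)$ of weights $(\kappa+2,r)$ and $(\kappa+2,-r)$. For $t\in T(\C)$, \eqref{E:conj} gives
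\[
\sigma(f(t))=\s\mu(n_\sigma)\cdot\s f(\sigma(t)),\qquad
\sigma(f'(t\tau))=\epsilon^{|\kappa|}\,\s\mu(n_\sigma)^{-1}\cdot\s f'(\sigma(t)\tau).
\]
By Theorem \ref{T:HM}, the two restriction maps therefore commute with conjugation up to scalars whose product is $\epsilon^{|\kappa|}$. This product is the same for $B$ and for $M_2(\LL)$.

Up to the volume of the torus, $P_{\chi^{\pm1}}$ is the coefficient of the section $\chi^{\mp1}$ in the decomposition under $T(\A_f)$. Conjugation commutes with $T(\A_f)$, so it maps $\chi^{\mp1}$ to a non-zero multiple of $\s\chi^{\mp1}$. These two multiples depend only on $T$, $x$, $\chi$ and $\sigma$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P:norm}}

Apply Theorem \ref{T:W} to $Q$ and $Q_0$ with the same large $S$, and divide. By \eqref{E:parts},
\[
\frac Q{Q_0}=\prod_w(4\kappa_w)\cdot\frac{L^S(\frac12,\Pi_\K\otimes\chi)}{L^S(\frac12,\Pi_{0,\K}\otimes\chi)}\cdot\frac{A(\varphi,\varphi')}{A(\varphi_0,\varphi_0')} .
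\]
Let $\sigma$ fix the reflex field of $(T,x)$. By Lemma \ref{L:CM}, the same identity holds for the conjugate data, with non-zero terms, and its left side is equivariant under $\sigma$.

Let $\Theta$ be the automorphic induction of $\chi$, twisted by $|\det|^{1/2}$. It is cuspidal and motivic of weight $(\kappa+3,1-r)$, and its formation commutes with $\sigma$. The two $L$-values are $L^S(0,\Theta\times\Pi)$ and $L^S(0,\Theta\times\Pi_0)$. Their ratio is equivariant by Theorem \ref{T:S}, applied to $\Pi_0$ and to the transfer of $\Pi$ to $\GL_2$. So the last ratio is equivariant too. Lemma \ref{L:local} and \S\,\ref{SS:split} now give $c_\sigma(\Pi)=c_\sigma(\Pi_0)=1$.

The $\sigma$ such that $c_\sigma(\Pi)=1$ for all motivic $\Pi$ on $G$ form a group $\Gamma$. We have shown that $\Gamma\supset\Aut(\C/N)$ whenever $N$ is the reflex field of a special point. Fix one such field, with Galois closure $N_1$. By \cite[Th\'eor\`eme 5.1]{De} there is another, $N_2$, linearly disjoint from $N_1$. Then $\Aut(\C/N_2)$ maps onto $\mathrm{Gal}(N_1/\Q)$, so $\Gamma=\Aut(\C)$. \qed

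\section{Proof of the main result}\label{S:5}

\subsection{Ichino's formula}

Let $\Pi$ be as in Theorem \ref{T:main}. For a quaternion algebra $D$ over $\F$ such that $\Pi^D$ exists, let $P(\phi)$ be the integral of $\phi$ over $\A_\F^\times D^\times\backslash D^\times(\A_\F)$ for the Tamagawa measure. We quote two analytic theorems.

\begin{thm}[{Harris--Kudla \cite{HK2}, Prasad--Schulze-Pillot \cite[Theorem 1.1]{PS}}]\label{T:Jacquet}
We have $L(\frac12,\Pi,\As)\neq0$ if and only if $P$ is non-zero on $\Pi^D$ for some $D$.
\end{thm}

\begin{thm}[{Ichino \cite[Theorem 1.1]{I}}]\label{T:Ichino}
Let $\phi\in\Pi^D$ and $\phi'\in(\Pi^D)^\vee$, with all data unramified outside $S$. Let $\nu$ be the number of field factors of $\E$. Then
\[
P(\phi)P(\phi')=2^{-\nu}\,\frac{\zeta^S_\E(2)}{\zeta^S_\F(2)}\,\frac{L^S(\frac12,\Pi,\As)}{L^S(1,\Pi,\Ad)}\int_{H_\infty\times H_S}(h\phi,\phi')\,dh .
\]
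Here $H_\infty=\prod_{v\mid\infty}D_v^\times/\F_v^\times$. The measure $dh$, times the measures outside $S$ that give the hyperspecial subgroups volume $1$, is the Tamagawa measure.
\end{thm}

Now let $D$ be totally indefinite. At each real place we use the measure $dx\,dy/4\pi y^2$ on $\C\smallsetminus\R$, times the probability measure on $\mathrm{SO}(2)/\pm1$. The complementary measure at the finite places gives the units of a maximal order a volume in $\pi^{2d}D_\F^{-3/2}\zeta_\F(2)^{-1}\Q^\times$ \cite[Lemma 6.1]{IP}. By \eqref{E:Siegel} this measure is rational. Since the Tamagawa number is $2$, the Shimura varieties of $D^\times$ have rational volume.

\subsection{Trilinear period integrals}

Put $G'=D^\times$ and $G=(D\otimes_\F\E)^\times$. We take the real splitting for $G$ induced by one for $G'$. Then an element $n_\sigma$ for $G'$ also serves for $G$.

Let $(\kappa,r)$ be the weight of $\Pi$. Let $w_1\in I$, $w_2$, $w_3$ be the places above a real place $v$ of $\F$, and put $k_j=\kappa_{w_j}$. The condition on the central character gives $\sum_jr_{w_j}=0$. Hence $k_1=k_2+k_3+2m$ for an integer $m\ge0$. Define the Rankin--Cohen operator
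\[
R=\prod_vR_v,\qquad R_v=\sum_{a+b=m}\frac{(-1)^a\,X_{+,w_2}^aX_{+,w_3}^b}{a!\,b!\,(k_2+a-1)!\,(k_3+b-1)!} .
\]
Interchanging $w_2$ and $w_3$ changes $R_v$ at most by a sign. Suppose that $u$ has weights $k_2,k_3$ at $w_2,w_3$ and is killed by $X_{-,w_2}$ and $X_{-,w_3}$. Then
\begin{equation}\label{E:RC}
(X_{-,w_2}+X_{-,w_3})R_vu=0,
\end{equation}
because by \eqref{E:sl2} the terms cancel in pairs. For holomorphic vectors $\varphi\in\Pi^D$ and $\varphi'\in(\Pi^D)^\vee$, put
\[
J(\varphi,\varphi')=P(R\tau_I\varphi)\,P(R\tau_I\varphi').
\]

\begin{lemma}\label{L:global}
The number $J(\varphi,\varphi')/\bigl(\Omega^I(\Pi^D)\,\Omega^I((\Pi^D)^\vee)\bigr)$ is equivariant.
\end{lemma}

\begin{proof}
This is Harris' argument \cite{H4}. Let $Y$ be the Shimura variety of $G'$ at a small level. A local section $f$ of $\cL_{\lambda(I)}$ has weights $2-k_1,k_2,k_3$ above $v$. So $\delta f=(Rf)|_{G'}$ has weight $(2,0)$, and it is holomorphic by \eqref{E:RC}. Thus $\delta$ is a differential operator with values in $\Omega_Y^d$. By Theorem \ref{T:HM} and \eqref{E:conj}, its formation commutes with conjugation up to a sign that comes from orderings of places.

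If $Y$ is not compact, then $D$ is split. In the coordinates $z_w$ at a cusp, $\delta$ has constant coefficients, since it commutes with translations. The $\partial/\partial z_w$ are logarithmic vector fields in toroidal charts, so they preserve vanishing along the boundary. For compatible compactifications, $\delta$ therefore maps the subcanonical extension to $\Omega^d_{\overline Y}$.

As $R$ involves no place of $I$, the class $\delta\xi_I(\varphi)\in H^d(\overline Y,\Omega^d)$ is represented by
\[
\pm(R\tau_I\varphi)|_{G'}\cdot\textstyle\bigwedge_v(X_{+,v}^*\wedge X_{-,v}^*).
\]
At $z=i$ we have $dz(X_+)=-4$ and $d\bar z(X_-)=4$, so $(2\pi i)^{-1}X_+^*\wedge X_-^*=dx\,dy/16\pi y^2$. The trace map $(2\pi i)^{-d}\int_{\overline Y}$ is defined over $\Q$, and it sends our class to
\[
\pm\tfrac12\,4^{-d}\,\mathrm{vol}(Y)\,P(R\tau_I\varphi).
\]
The volume is rational. By \eqref{E:period}, $P(R\tau_I\varphi)/\Omega^I(\Pi^D)$ is therefore equivariant up to a sign. The sign depends only on $\sigma$, $\kappa$ and the orderings. It is the same for $\varphi'$, so it cancels in the product.
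\end{proof}

\begin{lemma}\label{L:value}
If all data are unramified outside $S$, then
\[
J(\varphi,\varphi')=b\,\frac{L^S(\frac12,\Pi,\As)}{(D_\E/D_\F)^{1/2}(2\pi i)^{2d}}\,A(\varphi,\varphi'),
\]
where $b\in\Q^\times$ is unchanged when the data are conjugated.
\end{lemma}

\begin{proof}
Put $\phi=R\tau_I\varphi$ and $\phi'=\tau R\tau_I\varphi'$. Since $\tau\in G'(\R)$, we have $J=P(\phi)P(\phi')$, and we apply Theorem \ref{T:Ichino}.

The component of $\phi$ at a real place $v$ is $\tau u_1\otimes u$, where $u_j\in\Pi_{w_j}$ has weight $k_j$ and $u=R_v(u_2\otimes u_3)$. By \eqref{E:RC}, both $u_1$ and $u$ are lowest weight vectors of weight $k_1$ for $\mathrm{SL}_2(\R)$. The two corresponding factors of $\phi'$ have weights opposite to those of $\tau u_1$ and $u$. So the matrix coefficient at $v$, normalized to be $1$ at the identity, is the lowest weight coefficient of weight $k_1$ times its complex conjugate. It vanishes for $\det h<0$. For $\det h>0$ it equals $(1-t)^{k_1}$, where $t=|(z-i)/(z+i)|^2$ and $z=h\cdot i$. Our measure pushes forward to $dt/(1-t)^2$, so the integral at $v$ is
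\[
\int_0^1(1-t)^{k_1-2}\,dt=\frac1{k_1-1}.
\]

For $h\in H_S$, \eqref{E:parts} gives $(h\phi,\phi')=\prod_vb_v\cdot(h\varphi,\tau\varphi')$. Here $b_v$ is $(-4)^m$ times a sum of positive rational numbers, and it depends only on the unordered triple of weights above $v$. Since $[\E:\Q]=3d$, we obtain
\[
J=2^{-\nu}\prod_{v\mid\infty}\frac{b_v}{k_1-1}\cdot\frac{\zeta_\E^S(2)}{\zeta_\F^S(2)}\cdot\frac{L^S(\frac12,\Pi,\As)}{\pi^{6d}\,i^{|\kappa|}}\cdot A .
\]
Now $|\kappa|$ is even, and $\zeta^S_\E(2)/\zeta^S_\F(2)\in(D_\E/D_\F)^{-1/2}\pi^{4d}\Q^\times$ by \eqref{E:Siegel}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Suppose first that $L(\frac12,\Pi,\As)\ne0$. By Theorem \ref{T:Jacquet}, $P$ is non-zero on $\Pi^D$ for some $D$. Every $\Pi_v^D$ then has a non-zero invariant linear form. Hence $\varepsilon(\Pi,\As)=1$, and $D$ is the totally indefinite algebra of \S\,\ref{SS:main}.

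The form $P$ is also non-zero on $(\Pi^D)^\vee=\Pi^D\otimes(\omega^{-1}\circ\Nrd)$, because the twisting character is trivial on $G'(\A)$. Choose factorizable $\phi,\phi'$ with $P(\phi)P(\phi')\neq0$, and a set $S$ as in Theorem \ref{T:Ichino}. That theorem shows that their local integrals at the places of $S$ are non-zero. Let $\varphi,\varphi'$ be holomorphic vectors with the same finite components as $\phi,\phi'$. Then $A(\varphi,\varphi')\ne0$.

The number $A$ is equivariant by Lemma \ref{L:local} and Proposition \ref{P:norm}. Lemma \ref{L:value} gives
\[
\Lambda(\Pi)=\frac{J}{\Omega^I(\Pi^D)\,\Omega^I((\Pi^D)^\vee)}\cdot\frac{\prod_{v\in S}L(\frac12,\Pi_v,\As)}{b\,A},
\]
and likewise for $\s\Pi$. By Lemmas \ref{L:global} and \ref{L:factors}, $\sigma(\Lambda(\Pi))=\Lambda(\s\Pi)$. In particular, $L(\frac12,\s\Pi,\As)\ne0$.

Every conjugate of $\Pi$ satisfies the same hypotheses as $\Pi$. So if one conjugate has non-zero central value, then all do, and $\varepsilon(\Pi,\As)=1$. This proves (1). It also proves the identity in (2) when $L(\frac12,\Pi,\As)=0$, since both sides then vanish. The last assertion of (2) follows from Lemma \ref{L:dual}. \qed

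\end{document}
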